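\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\an}{\mathrm{an}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\TT}{\mathbf T}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{Dual complexes of projective degenerations:\\
simply connected threefolds and prescribed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{}
The dual complex of a simple normal crossing variety has one vertex for each irreducible component, and one $n$-cell for each connected component of an intersection of $n+1$ of them. M.~Kapovich and J.~Koll\'ar showed that every finite homotopy type occurs in this way \cite{KK}. Koll\'ar then proved that every connected finite complex is, up to homotopy, the dual complex of a resolution of a normal singularity, and that the singularity can be chosen rational when the complex is $\QQ$-acyclic \cite{Kol}.

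The corresponding problem for degenerations is much less understood. By a \emph{degeneration} we mean a flat projective morphism $\mathcal X\to C$ with connected fibers, from a smooth complex variety to a smooth pointed curve $(C,0)$, which is smooth over $C\setminus\{0\}$ and whose fiber $X_0$ is a reduced simple normal crossing divisor. We write $X_t$ for a smooth fiber and $\Delta(\mathcal X)$ for the dual complex of $X_0$. By a theorem of V.~Berkovich \cite{Ber2}, $\Delta(\mathcal X)$ is a deformation retract of the non-archimedean analytic space of the generic fiber. The \emph{realization problem} asks which homotopy types arise as $\Delta(\mathcal X)$.

The constructions of \cite{KK,Kol} do not answer this question, because they do not provide smoothings. There are in fact obstructions. D.~Cartwright proved that a closed hyperbolic surface is not homeomorphic to the dual complex of a degeneration of surfaces \cite{Car}. If $X_t$ is rationally connected, then $\Delta(\mathcal X)$ is contractible, by T.~de Fernex, J.~Koll\'ar and C.~Xu \cite{dFKX} (see also \cite{BF}). On the side of examples, Enriques surfaces give $\RR\PP^2$ \cite{Mor}, and L.~Soukhanov constructed a contractible dual complex which is not collapsible \cite{Sou}.

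In this paper we solve the realization problem for simply connected threefolds. We also determine the homology of all simply connected dual complexes of degenerations, with no restriction on the dimension.

Torsion will come from the following observation. The Berkovich space of a Tate curve retracts onto a circle, on which a dihedral group of automorphisms of the curve acts. Dividing by a subgroup which contains a reflection turns the circle into an interval. Dividing by a rotation of order $k$ gives a map of degree $k$ onto another circle. Suppose that the Tate curve is twisted over a base, so that these two quotients appear at the two ends of a segment of the base. Then the space lying over the segment is a Moore space for $\ZZ/k$. The corresponding elliptic fibration has multiple fibers, as in the classical logarithmic transformations. The difficulty is to combine many such pieces in a single smooth variety without creating any other homology.

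\subsection*{}
For an abelian group $A$ and $n\geq 2$, let $M(A,n)$ be the Moore space: it is simply connected, and its reduced homology is $A$ in degree $n$ and zero elsewhere. We write $M(\ZZ/k,1)$ for the cone of a map of degree $k$ of the circle.

\begin{thm}\label{thA}
A finite complex is homotopy equivalent to the dual complex of a degeneration of simply connected threefolds if and only if it is homotopy equivalent to a finite simply connected complex of dimension at most $3$.
\end{thm}

The next result is an analog for threefold degenerations of Koll\'ar's theorem on rational singularities. It shows that, in the theorem of de Fernex, Koll\'ar and Xu, rational connectedness cannot be replaced by simple connectedness together with the absence of holomorphic forms.

\begin{thm}\label{thB}
Up to homotopy, the dual complexes of degenerations of simply connected threefolds with $H^i(X_t,\OO)=0$ for all $i>0$ are exactly the Moore spaces $M(A,2)$, where $A$ is any finite abelian group.
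\end{thm}

If the dimension of the fibers is not prescribed, one can reach every degree.

\begin{thm}\label{thC}
Let $A_2,\dots,A_n$ be finitely generated abelian groups. There is a degeneration $\mathcal X$ such that
\[\Delta(\mathcal X)\simeq M(A_2,2)\vee\dots\vee M(A_n,n).\]
\end{thm}

Theorem~\ref{thC} says nothing about the dimension or the fundamental group of $X_t$. We do not solve the realization problem for arbitrary homotopy types: all the complexes constructed here are suspensions.

The three theorems come from one construction. We start from a complex variety $W$ with a map $p:W\to\PP^1$ invariant under a finite group $G$, and with some prescribed singular fibers. We pull $W$ back along a covering $\PP^1\to\PP^1$ which degenerates to a tree of lines, whose nodes lie over the chosen fibers. We then multiply by a power of a Tate curve and divide by $G$. Each line of the tree contributes a contractible space. Each node contributes the suspension of a space that depends only on the singularity of the corresponding fiber and on the group action. The other singular fibers of $p$ contribute nothing, so we never have to control them. The computation takes place in the Berkovich space, and no semistable model has to be written down.

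\subsection*{}
Section~1 collects the facts we need about Berkovich spaces, maps with acyclic fibers and fundamental groups. In \S2 we attach a $G$-complex to certain fibers of an invariant pencil, and we construct pencils with prescribed singular fibers. In \S3 we compute the homotopy type produced by the construction above. The three theorems are proved in \S4.

\section{Preliminaries}

\subsection{Dual complexes and Berkovich spaces}\label{berk}
Let $(C,0)$ be a smooth pointed complex curve and let $t\in\CC(C)$ be a uniformizer at $0$. Let $K$ be the completion of an algebraic closure of $\CC((t))$. If $X$ is a variety over $\CC$ or over $\CC(C)$, then $X^{\an}$ denotes the Berkovich space of $X_K$. The letter $L$ denotes a complete valued extension of $K$.

We use the following results of \cite{Ber1,Ber2}. The fiber of a morphism over a point $x$ is an analytic space over the completed residue field $\HH(x)$. The quotient by a finite group, and the descent along a finite Galois extension of $L$, are topological quotients \cite[\S1.3]{Ber1}. Projective spaces over $L$ are contractible, and so are the spaces $\{|z_1|=\rho_1,\dots,|z_r|=\rho_r\}$ with $\rho_i>0$. By \cite[th.~5.2]{Ber2}, the generic fiber of a strictly semistable formal scheme over $\OO_L$ retracts by strong deformation onto the dual complex of the special fiber. In particular:
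\begin{itemize}
\item[$(*)$] the generic fiber of a smooth, separated, quasicompact formal scheme over $\OO_L$ with connected special fiber is contractible.
\end{itemize}

Let $X$ be a smooth, projective and geometrically connected variety over $\CC(C)$. By the semistable reduction theorem \cite{KKMS}, after a finite base change and after shrinking the curve, $X$ is the generic fiber of a degeneration $\mathcal X$. Then $\Delta(\mathcal X)$ is a deformation retract of $X^{\an}$. It is therefore enough to construct varieties $X$ for which $X^{\an}$ has the required homotopy type.

The necessary conditions in theorems~\ref{thA} and~\ref{thB} are well known.

\begin{lem}\label{nec}
Let $\mathcal X$ be a degeneration. Then $\dim\Delta(\mathcal X)\leq\dim X_t$. If $X_t$ is simply connected, so is $\Delta(\mathcal X)$. If $H^i(X_t,\OO)=0$, then $H^i(\Delta(\mathcal X),\QQ)=0$.
\end{lem}
\begin{proof}
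The first assertion is clear. Let $U$ be the preimage of a small disc around $0$; it retracts onto $X_0$. The group $\pi_1(U)$ is a quotient of $\pi_1(U\setminus X_0)$. Since $X_0$ is reduced, $U$ has a section over the disc. Hence $\pi_1(X_t)$ surjects onto $\pi_1(U)=\pi_1(X_0)$, which surjects onto $\pi_1(\Delta(\mathcal X))$. Finally, $H^i(\Delta(\mathcal X),\QQ)$ is the part of weight $0$ of the limit mixed Hodge structure on $H^i(X_t,\QQ)$, so its dimension is at most $h^i(X_t,\OO)$ \cite{Ste}.
\end{proof}

\subsection{Negligible spaces}
Cohomology means sheaf cohomology, which on compact Hausdorff spaces is \v Cech cohomology.

\begin{dfn}
A compact Hausdorff space $Z$ is \emph{negligible} if it is nonempty and connected, if $H^i(Z,\ZZ)=0$ for $i>0$, and if every locally constant sheaf of sets on $Z$ is constant. A continuous map of compact Hausdorff spaces is \emph{negligible} if all its fibers are.
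\end{dfn}

A contractible compact Hausdorff space is negligible. The next lemma combines the Vietoris--Begle theorem with theorems of P.~A.~Smith and E.~Floyd.

\begin{lem}\label{neg}
\begin{enumerate}[(i)]
\item If $f:Z\to Z'$ is negligible, then $f^*$ is an isomorphism on integral cohomology, and every locally constant sheaf on $Z$ comes from one on $Z'$. In particular $Z$ is negligible if $Z'$ is, and a composition of negligible maps is negligible.
\item The quotient of a negligible space by a finite group is negligible. If $f:Z\to Z'$ is negligible and equivariant for a finite group $G$, then $Z/G\to Z'/G$ is negligible.
\item Let $X$ be as in \S\ref{berk}. A negligible map from $X^{\an}$ to a finite simply connected complex is a homotopy equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Proper base change gives $Rf_*\ZZ=\ZZ$. A locally constant sheaf $\mathcal F$ on $Z$ is constant on each fiber. By compactness it is constant on a neighborhood of the fiber, which may be taken of the form $f^{-1}(U)$. Since the fibers are connected, $f_*\mathcal F$ is locally constant and $f^*f_*\mathcal F=\mathcal F$.

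(ii) Let a finite group $H$ act on a compact Hausdorff space $Z$ with the integral cohomology of a point. Then $Z/H$ has the integral cohomology of a point, and every element of $H$ of prime power order has a fixed point \cite[ch.~III, \S7]{Bre}. Assume that $Z$ is negligible, and let $\mathcal F$ be locally constant on $Z/H$. Its inverse image is constant, and $H$ acts on the set of its global sections. An element with a fixed point acts trivially on this set, and such elements generate $H$. Thus all the sections descend, and $\mathcal F$ is constant. For the second assertion, each fiber of $Z/G\to Z'/G$ is the quotient of a fiber of $f$ by a stabilizer.

(iii) Let $\Delta\subset X^{\an}$ be the dual complex of a semistable model. By (i), $\Delta$ is simply connected and the restriction of the map to $\Delta$ is an isomorphism on integral cohomology. Whitehead's theorem applies.
\end{proof}

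\subsection{Base change of a fibered surface}

\begin{lem}\label{pi1}
Let $W$ be a smooth projective simply connected complex surface, and let $p:W\to\PP^1$ be a morphism with connected fibers which has a section. Let $\varphi:\PP^1\to\PP^1$ be a finite morphism whose branch values are regular values of $p$. Then $W'=W\times_{\PP^1,\varphi}\PP^1$ is smooth and simply connected.
\end{lem}
\begin{proof}
At each point of $W'$, one of $p$ and $\varphi$ is smooth, so $W'$ is smooth. Write $\PP^1$ as the union of two closed topological discs $B$ and $B'$ with common boundary, such that the interior of $B$ contains the branch values of $\varphi$ and the interior of $B'$ contains the critical values of $p$. The fibration $p$ is trivial over $B$. By van Kampen's theorem, $\pi_1(W)$ is the quotient of $\pi_1(p^{-1}(B'))$ by the normal closure of the loop given by the section over $\partial B$. This loop bounds the section over $B'$. Hence $p^{-1}(B')$ is simply connected.

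The covering $\varphi$ is trivial over $B'$, so $W'$ contains a copy of $p^{-1}(B')$. The fundamental group of a smooth fiber therefore has trivial image in $\pi_1(W')$. But it generates $\pi_1(W')$, because $W'\to\PP^1$ has connected fibers and a section \cite[lem.~1.5]{Nor}.
\end{proof}

\section{Shape of a fiber of an invariant pencil}
In this section we describe, by a single finite complex, the Berkovich spaces of all the fibers of a pencil which are close to a given fiber. This description includes the singular fiber itself, which will be needed in \S3.

\subsection{Shapes}
Let $G$ be a finite group. Its actions are not assumed to be faithful. A \emph{$G$-pencil} is a smooth projective connected complex $G$-variety $W$ with a surjective $G$-invariant morphism $p:W\to\PP^1$ with connected fibers. For $c\in\CC$, let $D_c\subset\PP^{1,\an}$ be the open disc of center $c$ and radius $1$. For $b\in D_c(L)$, let $W_b^{\an}$ be the $L$-analytic space of the fiber of $p$ over $b$.

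\begin{dfn}
A \emph{shape} of $p$ at $c$ is a finite $G$-complex $\Gamma$ with a continuous equivariant map $R:(p^{\an})^{-1}(D_c)\to\Gamma$, such that the induced map $W_b^{\an}\to\Gamma$ is negligible for every $L$ and every $b\in D_c(L)$.
\end{dfn}

\begin{lem}\label{prod}
\begin{enumerate}[(i)]
\item If $c$ is a regular value of $p$, then a point is a shape of $p$ at $c$.
\item Let $p_j:W_j\to\PP^1$ be finitely many $G_j$-pencils whose sets of critical values are disjoint. Their fiber product is a $\prod G_j$-pencil. If $\Gamma_j$ is a shape of $p_j$ at $c$, then $\prod\Gamma_j$ is a shape of the fiber product at $c$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) follows from $(*)$. In (ii), the fiber product is smooth because at most one $p_j$ fails to be smooth over a given point. For the shape it suffices to treat two factors. The fiber over $(\gamma_1,\gamma_2)$ projects to the fiber of $W_{1,b}^{\an}$ over $\gamma_1$. The fiber of this projection over a point $x$ is the fiber over $\gamma_2$ of the analytic space of $W_{2,b}\otimes\HH(x)$, which is negligible. Lemma~\ref{neg}(i) concludes.
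\end{proof}

\subsection{Fibers with one orbit of singular points}

\begin{dfn}
Let $P$ be a point of a smooth complex $G$-surface, with stabilizer $H$. A \emph{model} at $P$ consists of integers $k\geq2$ and $a\geq1$, and of formal coordinates $(u,w)$ at $P$ on which $H$ acts linearly, such that $H$ fixes
\[g=u^k-w^{ka}\]
and preserves the ideal $(u,w^a)$.

Let $p:W\to\PP^1$ be a $G$-pencil on a surface. The fiber over $c$ is \emph{special}, with singular point $P$, if it is reduced and irreducible, if its singular locus is the orbit $G\cdot P$, and if $p-c=g$ for some model at $P$.
\end{dfn}

A special fiber has $k$ smooth formal branches at $P$, given by $u=\zeta w^a$ with $\zeta^k=1$. Its \emph{graph} $\Gamma$ has one vertex $v_0$ and one vertex for each point of $G\cdot P$. Each branch at a singular point gives an edge joining this point to $v_0$. The group $G$ acts on $\Gamma$ and fixes $v_0$.

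\begin{prop}\label{shape}
The graph of a special fiber over $c$ is a shape of $p$ at $c$.
\end{prop}
\begin{proof}
Let $\mathfrak a\subset\OO_W$ be the $G$-stable ideal which is $(u,w^a)$ at $P$ and is trivial outside $G\cdot P$. For $x\in W^{\an}$, let $\nu(x)$ be the maximum of the absolute values at $x$ of generators of $\mathfrak a$ near the reduction of $x$. The function $\nu$ is continuous and $G$-invariant. The set $\{\nu<1\}$ is the disjoint union of the tubes of the points of $G\cdot P$. The tube of $P$ is the open unit bidisc with coordinates $(u,w)$, and on it $\nu=\max(|u|,|w|^a)$.

Consider a point of this tube at which $\nu>|g|^{1/k}$. Since $g=\prod_\zeta(u-\zeta w^a)$, there is a $\zeta$ with $|u-\zeta w^a|<\nu$. It is unique, for otherwise both $|u|$ and $|w|^a$ would be less than $\nu$. We call the corresponding edge of $\Gamma$ the \emph{label} of the point. Labels are defined in the same way in the other tubes. They are locally constant. They are also equivariant, since $|u-\zeta w^a|$ depends only on the ideal of the branch.

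On $(p^{\an})^{-1}(D_c)$, put
\[\mu=\max\bigl(|p-c|^{1/k},\tfrac12\bigr),\qquad
\lambda=\min\Bigl(1,\frac{\log\nu}{\log\mu}\Bigr),\]
with $\lambda=1$ where $\nu=0$. Give each edge of $\Gamma$ length $1$. Define $R(x)$ to be $v_0$ if $\lambda(x)=0$, and to be the reduction of $x$ if $\lambda(x)=1$. Otherwise, let $R(x)$ be the point at distance $\lambda(x)$ from $v_0$ on the label of $x$. The map $R$ is continuous and equivariant.

Fix $L$ and $b\in D_c(L)$, and put $\beta=b-c$. The function $\mu$ is constant on $W_b^{\an}$. We examine the three kinds of fibers of $W_b^{\an}\to\Gamma$.

The fiber over $v_0$ consists of the points whose reduction is a smooth point of $p^{-1}(c)$. The morphism $p$ is smooth at these points, and they form an irreducible curve. So this fiber is contractible by $(*)$.

The fiber over an interior point of an edge is given by fixing the label $\zeta$ and a value $\nu=\nu_0>|\beta|^{1/k}$. On it we have $|w|^a=\nu_0$ and
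\[u=\zeta w^a(1+\beta w^{-ka})^{1/k}.\]
The binomial series converges because the residue characteristic is $0$. Thus $w$ identifies this fiber with $\{|w|=\nu_0^{1/a}\}$, which is contractible.

The fiber over $P$ is $Z=\{u^k-w^{ka}=\beta,\ \nu\leq\mu\}$. On $Z$ we have $|\beta|^{1/k}\leq\nu\leq\mu$. The function $\nu$ and the label define a continuous map from $Z$ to the union of $k$ copies of the interval $[|\beta|^{1/k},\mu]$ glued at their left ends. As above, the fibers away from the common end are contractible. Let $Z_0=\{\nu=|\beta|^{1/k}\}$ be the remaining fiber. If $\beta=0$, it is a point. If $\beta\neq0$, we rescale $u$ and $w$ over the Galois extension $L(\beta^{1/ka})$. Then $Z_0$ becomes the generic fiber of the formal completion of the smooth irreducible curve $u^k-w^{ka}=1$. By $(*)$ and lemma~\ref{neg}(ii), $Z_0$ is negligible. By lemma~\ref{neg}(i), so is $Z$.
\end{proof}

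\subsection{Existence of pencils}

\begin{prop}\label{exist}
Let $S$ be a smooth projective connected complex $G$-surface. Let $P_1,\dots,P_m$ be points in distinct orbits, each with a model, and let $c_1,\dots,c_m\in\CC$ be distinct. There exist a blow-up $W\to S$ of a finite $G$-stable set containing no $P_i$, and a $G$-pencil $p:W\to\PP^1$ with a section, whose fiber over $c_i$ is special with singular point $P_i$. Its model at $P_i$ has the given integers $k,a$ and the given linear action of the stabilizer.
\end{prop}
\begin{proof}
Let $g_i$ be the function of the model at $P_i$. It belongs to the completed local ring of $S/G$ at the image of $P_i$. Choose $e\geq1$ such that the Jacobian ideal of each $g_i$ contains $\mathfrak m_{P_i}^e$, and choose $n>2e$. Let $O\subset S$ be the union of the orbits of the $P_i$, and let $J$ be the ideal of its image in $S/G$.

Let $\mathcal L$ be a sufficiently high power of an ample line bundle on $S/G$. Then $H^0(\mathcal L)$ surjects onto $\mathcal L/J^n\mathcal L$, and $H^0(J^n\mathcal L)$ defines an embedding outside the image of $O$. Let $s_0\in H^0(\mathcal L)$ be general. Its divisor on $S$ is smooth and misses $O$. Let $s_1$ be general among the sections such that
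\[s_1\equiv(c_i+g_i)s_0\pmod{J^n}\]
at the image of each $P_i$. By Bertini's theorems, the divisor of $s_1-c_is_0$ on $S\setminus O$ is smooth and irreducible, and the divisors of $s_0$ and $s_1$ on $S$ meet transversally. The section $s_1-c_is_0$ does not vanish at $P_j$ for $j\neq i$.

Let $W$ be the blow-up of the nonempty finite set $\{s_0=s_1=0\}$, and let $p=s_1/s_0$. The fibers of $p$ are isomorphic to ample divisors on $S$, so they are connected. Each exceptional curve is a section.

It remains to adjust the coordinates $x=(u,w)$ at $P_i$. We have $p-c_i=g_i+h$, where $h\in\mathfrak m^n$ is invariant under the stabilizer. Write $h=\xi(g_i)$ for a formal vector field $\xi$ with coefficients in $\mathfrak m^{n-e}$. By averaging, we may take $\xi$ invariant. The stabilizer acts on the coordinates $x'=x+\xi(x)$ as it does on $x$, and
\[p-c_i-g_i(x')\in\mathfrak m^{2(n-e)}\subset\mathfrak m^{n+1}.\]
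Repeating this step and passing to the limit gives the required coordinates.
\end{proof}

\section{Suspension theorem}
We now make a $G$-pencil degenerate by pulling it back along a degenerating covering of the line. The Berkovich space of the result is described by the suspensions of the shapes that we select. We then twist by a power of a Tate curve.

\subsection{A degenerating covering of the line}\label{cover}
Let $p:W\to\PP^1$ be a $G$-pencil with shapes $\Gamma_1,\dots,\Gamma_m$ at distinct points $c_1,\dots,c_m\in\CC$. Over $\CC(C)$, put
\[\varphi(y)=y+\sum_{i=1}^m\frac{t}{y-c_i},\qquad W'=W\times_{\PP^1,\varphi}\PP^1 .\]
The group $G$ acts on $W'$ through $W$. Let $\Lambda$ be the $G$-complex obtained from fixed points $o_0,\dots,o_m$ and the cylinders $\Gamma_i\times[0,1]$ by collapsing $\Gamma_i\times\{0\}$ to $o_0$ and $\Gamma_i\times\{1\}$ to $o_i$.

\begin{prop}\label{susp}
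The variety $W'$ is smooth, projective and geometrically connected. There is a negligible equivariant map $W'^{\an}\to\Lambda$.
\end{prop}
\begin{proof}
The poles of $\varphi$ are simple. A critical point of $\varphi$ satisfies $\sum t/(y-c_i)^2=1$. Hence $|t/(y-c_i)^2-1|<1$ for some $i$, and then $|\varphi(y)-c_i|=|t|^{1/2}$. So no branch value of $\varphi$ lies in $\PP^1(\CC)$, whereas all critical values of $p$ do. Thus $W'$ is smooth. It is geometrically connected because the fibers of $p$ are connected.

The analytic $y$-line is the disjoint union of the sets
\[V_0=\{|y-c_i|\geq1\text{ for all }i\},\quad
V_i=\{|y-c_i|\leq|t|\},\quad
U_i=\{|t|<|y-c_i|<1\},\]
for $1\leq i\leq m$. Each $V_j$ is the generic fiber of a smooth formal curve, and $\varphi$ extends to a morphism from this curve to the formal projective line. For $j=0$, the reduction of this morphism is the inclusion of $\PP^1\setminus\{c_1,\dots,c_m\}$. For $j\geq1$, in the coordinate $z=t/(y-c_j)$, it is the map $z\mapsto c_j+z$ on $\PP^1\setminus\{0\}$. These reductions are open immersions, so the formal morphisms are open immersions too. The preimage of $V_j$ in $W'^{\an}$ is therefore the generic fiber of a nonempty open formal subscheme of the completion of $W_{\OO_K}$. It is contractible by $(*)$.

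The map $\varphi$ sends $U_i$ into $D_{c_i}$. Let $R_i$ be the map to $\Gamma_i$ which defines the shape. We send the preimage of $V_j$ to $o_j$, and we map the preimage of $U_i$ to $\Gamma_i\times(0,1)$ by
\[\Bigl(R_i,\ \frac{\log|y-c_i|}{\log|t|}\Bigr).\]
This defines an equivariant map to $\Lambda$. It is continuous at the preimages of the $V_j$ because the $\Gamma_i$ are compact.

We have already treated the fibers over the $o_j$. The fiber over $(\gamma,s)\in\Gamma_i\times(0,1)$ projects to the contractible space $\{|y-c_i|=|t|^s\}$. A point $y$ of this space gives a point $b=\varphi(y)\in D_{c_i}(\HH(y))$. The fiber of the projection over $y$ is the fiber of $W_b^{\an}\to\Gamma_i$ over $\gamma$, which is negligible. Lemma~\ref{neg}(i) concludes.
\end{proof}

\subsection{Twisting by Tate curves}\label{tate}
Fix an integer $N\geq4$. From now on $C$ is the modular curve $X_1(N)$, and $E$ is the universal elliptic curve over $\CC(C)$, with its point $\tau$ of order $N$. We take for $0$ a cusp at which $E^{\an}=\mathbf G_m^{\an}/q^{\ZZ}$ and $\tau=q^{1/N}$. The dihedral group $\mathrm D_N=\langle\rho,\sigma\rangle$ of order $2N$ acts on $E$: the element $\rho$ is the translation by $\tau$, and $\sigma=-1$. We call the powers of $\rho$ \emph{rotations} and the other elements \emph{reflections}.

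The map $z\mapsto\log|z|/\log|q|$ from $E^{\an}$ to $\TT=\RR/\ZZ$ is equivariant, where $\rho$ acts on $\TT$ by adding $1/N$ and $\sigma$ acts by $-1$. For $r\geq0$, the induced map $(E^r)^{\an}\to\TT^r$ has contractible fibers, also after any extension of the base field.

Keep the notation of \S\ref{cover}. Let $G$ act on $E^r$ and $\TT^r$ through a homomorphism $G\to\mathrm D_N^r$, and put
\[Q_i=(\TT^r\times\Gamma_i)/G.\]
Let $V$ be one of the following $G$-varieties:
\begin{enumerate}[(a)]
\item the blow-up of $E^r\times W'$ along a smooth $G$-stable closed subscheme of positive codimension;
\item the product $E^r\times W'\times Z$, where $Z$ is a smooth projective connected complex $G$-variety.
\end{enumerate}

\begin{thm}\label{main}
Assume that $\TT^r/G$ is contractible, that the $Q_i$ are connected, and that $X=V/G$ is smooth. Then
\[X^{\an}\simeq\Sigma Q_1\vee\dots\vee\Sigma Q_m,\]
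where $\Sigma$ denotes the suspension.
\end{thm}
\begin{proof}
The fibers of $V^{\an}\to(E^r\times W')^{\an}$ are projective spaces in case (a), and base changes of $Z$ in case (b). They are contractible.

Next consider the map $(E^r\times W')^{\an}\to\TT^r\times\Lambda$. Its fiber over $(\theta,\ell)$ projects to the fiber of $W'^{\an}$ over $\ell$, which is negligible by proposition~\ref{susp}. This projection has contractible fibers. By lemma~\ref{neg}(i), the equivariant map $V^{\an}\to\TT^r\times\Lambda$ is negligible. By lemma~\ref{neg}(ii), so is
\[X^{\an}=V^{\an}/G\longrightarrow(\TT^r\times\Lambda)/G.\]

The target is a finite complex. It consists of $m+1$ copies of $\TT^r/G$, lying over the $o_j$, and of the cylinders $Q_i\times[0,1]$ joining the copy over $o_0$ to the copy over $o_i$. Collapsing each of these contractible copies to a point is a homotopy equivalence onto $\bigvee\Sigma Q_i$. This space is simply connected, and lemma~\ref{neg}(iii) concludes.
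\end{proof}

For special fibers the spaces $Q_i$ are easy to compute.

\begin{lem}\label{cone}
Assume that $\TT^r/G$ is contractible. Let $\Gamma$ be the graph of a special fiber with singular point $P$, let $H$ be the stabilizer of $P$, and put $Q=(\TT^r\times\Gamma)/G$.
\begin{enumerate}[(i)]
\item If $H$ permutes the branches at $P$ transitively, and $H'$ is the stabilizer of one branch, then $Q$ is homotopy equivalent to the cone of the map $\TT^r/H'\to\TT^r/H$.
\item If there are two branches at $P$, both preserved by $H$, and if $\TT^r/H$ is contractible, then $Q\simeq S^1$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (i), $Q$ is the double mapping cylinder of $\TT^r/G\leftarrow\TT^r/H'\to\TT^r/H$. In case (ii), it consists of two cylinders over $\TT^r/H$ joining $\TT^r/G$ to $\TT^r/H$.
\end{proof}

\section{Realization of homotopy types}
It remains to choose the groups and the singular points. For threefolds, all the singular points must lie on a single surface, with a single dihedral group. In higher dimension we can use one surface for each summand and take a fiber product. We leave aside the empty wedge, which is realized by a constant family of projective spaces.

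\subsection{Simply connected threefolds}
In this subsection and the next, $G=\mathrm D_N$ and $r=1$. The quotient of $\TT$ by any subgroup which contains a reflection is an interval. We fix a primitive $N$-th root of unity $\omega$.

\begin{lem}\label{three}
Let $p:W\to\PP^1$ be a $G$-pencil with a section on a simply connected surface. Assume that every reflection has a fixed point on $W$. Let $V$ be the blow-up of $E\times W'$ along the locus of points with nontrivial stabilizer. Then this locus is smooth, $X=V/G$ is a smooth projective threefold, and the fiber of $X$ over a general point of $C$ is simply connected.
\end{lem}
\begin{proof}
Nontrivial rotations act freely on $E$. A nontrivial stabilizer in $E\times W'$ is therefore generated by one reflection. The fixed loci of the reflections are smooth, disjoint and of codimension at least $2$. Each reflection acts by $-1$ on the normal bundle of its fixed locus, so its fixed locus in $V$ is a divisor. Hence $X$ is smooth.

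Now specialize to a general point of $C$. The surface $W'$ is simply connected by lemma~\ref{pi1}. Write $E=\CC/\Omega$. The universal covering of $V$ is a blow-up of $\CC\times W'$, and $X$ is its quotient by the group of lifts of the elements of $G$. This group acts faithfully on $\CC$, as the group of maps $z\mapsto\pm z+\lambda$ with $\lambda\in\Omega+\ZZ\tau$. It is generated by the elements with the minus sign. Each of these has a fixed point on $\CC$. It also has one on $W$, hence on $W'$, hence on the blow-up of $\CC\times W'$.

By Armstrong's theorem \cite{Arm}, the quotient of a simply connected manifold by a properly discontinuous group generated by elements with fixed points is simply connected.
\end{proof}

We use three kinds of special fibers. In each case lemma~\ref{cone} gives the space $Q$.
\begin{itemize}
\item[(I)] The stabilizer is $\langle\sigma\rangle$, it acts by $(u,w)\mapsto(-u,-w)$, and $g=u^2-w^2$. Both branches are preserved. So $Q\simeq S^1$ and $\Sigma Q\simeq S^2$.
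\item[(II)] The stabilizer is $\langle\sigma\rangle$, it acts by $(u,w)\mapsto(u,-w)$, and $g=u^2-w^2$. The branches are exchanged. So $Q$ is the cone of a map from a circle to an interval, and $\Sigma Q\simeq S^3$.
\item[(III$_k$)] Here $k\geq2$ divides $N$. The stabilizer is $\langle\rho\rangle$, it acts by $(u,w)\mapsto(u,\omega w)$, and $g=u^k-w^N$. The $k$ branches are permuted transitively. So $Q$ is the cone of a map of degree $k$ between circles, and $\Sigma Q\simeq M(\ZZ/k,2)$.
\end{itemize}

\begin{proof}[Proof of theorem~\ref{thA}]
The condition is necessary by lemma~\ref{nec}. A finite simply connected complex of dimension at most $3$ is homotopy equivalent to a finite wedge of spaces $S^2$, $S^3$ and $M(\ZZ/k,2)$ with $k\geq2$ \cite[\S4.C]{Hat}. Let $N\geq4$ be a common multiple of the integers $k$ which occur.

Let $G$ act on $\PP^1\times\PP^1$ by
\[\rho(x,x')=(\omega x,x'),\qquad\sigma(x,x')=(1/x,-x').\]
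The points $(0,x')$ give infinitely many orbits carrying models of type (III$_k$), for any of our integers $k$. The point $(1,0)$ has stabilizer $\langle\sigma\rangle$, which acts by $-1$ on the tangent space. Blow up its orbit. The exceptional curve over $(1,0)$ is fixed pointwise by $\sigma$, and its points give infinitely many orbits carrying models of type (II). If we blow up one of these orbits, then $\sigma$ acts by $-1$ in the chart $(u/w,w)$, and we get an orbit carrying a model of type (I).

After finitely many such blow-ups we have a rational $G$-surface with one orbit of the appropriate type for each summand of the wedge. Let $p:W\to\PP^1$ be a pencil given by proposition~\ref{exist}. The surface $W$ is rational. It is therefore simply connected, and every automorphism of finite order has a fixed point, by the holomorphic Lefschetz formula. So lemma~\ref{three} applies. By proposition~\ref{shape} and theorem~\ref{main}, $X^{\an}$ is homotopy equivalent to the given wedge.
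\end{proof}

\subsection{Threefolds without holomorphic forms}
To prove theorem~\ref{thB} we need a pencil for which $W'/\langle\rho\rangle$ is rational. Proposition~\ref{exist} does not provide this, so we construct $W$ directly as a cyclic covering.

\begin{proof}[Proof of theorem~\ref{thB}]
By lemma~\ref{nec}, the dual complex of such a degeneration is simply connected, $\QQ$-acyclic and of dimension at most $3$. It is therefore a Moore space $M(A,2)$ with $A$ finite.

Conversely, let $A=\bigoplus_{i=1}^m\ZZ/k_i$ with $k_i\geq2$. Let $N\geq4$ be a common multiple of the $k_i$, let $d>\max k_i$, and let $c_1,\dots,c_m\in\CC$ be distinct. For each $i$, choose $h_i\in\CC[s]$ of degree $d$, with a root of multiplicity $k_i$ at $1$ and with its other roots simple, such that $h_i(s)$ and $h_i(-s)$ are coprime. Let $h(s,c)$ be general among the polynomials of bidegree $(d,m)$ with $h(s,c_i)=h_i(s)$ for all $i$.

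We may add to $h$ the product of $\prod(c-c_i)$ by any polynomial in $s$ of degree at most $d$. Hence the curve $D=\{h=0\}\subset\PP^1\times\PP^1$ is smooth outside the fibers $c=c_i$, by Bertini's theorem. For the same reason $\partial h/\partial c\neq0$ at the points of $D$ on these fibers. So $D$ is smooth. It is ample, hence irreducible.

Let $\sigma(s,c)=(-s,c)$, and put
\[f=\frac{h(s,c)}{h(-s,c)},\qquad\text{so that } f\circ\sigma=1/f.\]
The curves $D$ and $\sigma D$ do not meet over the $c_i$. Let $B$ be obtained by blowing up their common points, including the infinitely near ones. Both curves are smooth, so each of these base points of the pencil has multiplicity $1$. Thus $f:B\to\PP^1$ is a morphism whose fibers over $0$ and $\infty$ are the strict transforms of $D$ and $\sigma D$. In particular its fibers are connected. The last exceptional curve over each point of $D\cap\sigma D$ is a section of $f$.

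Define
\[W=\{(x,w)\in B\times\PP^1:\ f(x)=w^N\}.\]
By lemma~\ref{pi1}, $W$ is smooth and simply connected. The group $G$ acts on it by $\rho(x,w)=(x,\omega w)$ and $\sigma(x,w)=(\sigma x,1/w)$. Let $p:W\to\PP^1$ be given by the coordinate $c$. The curve $s=0$, $w=1$ gives a section of $p$. The curve $D$ meets $\{s=0\}$ at a point of $D\cap\sigma D$ fixed by $\sigma$. The last exceptional curve over this point is stable under $\sigma$, and its preimage in $W$ is a $G$-stable projective line. So every reflection has a fixed point on $W$.

The fiber of $p$ over $c_i$ is the curve $w^N=h_i(s)/h_i(-s)$ in $\PP^1\times\PP^1$. It is reduced and irreducible, since $h_i$ has a simple root. It follows that all the fibers of $p$ are connected. The singular points of this curve are $(s,w)=(1,0)$ and $(-1,\infty)$. They form one orbit, and the first has stabilizer $\langle\rho\rangle$.

Near $(1,c_i)$, the functions $v=s-1$ and $f$ are coordinates on $B$, and
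\[c-c_i=\beta v^{k_i}-\alpha f\]
for some units $\alpha,\beta\in\CC[[v,f]]$. In the coordinates $u=\beta^{1/k_i}v$ and $w'=\alpha^{1/N}w$ on $W$, we get $p-c_i=u^{k_i}-w'^N$, and $\rho$ acts by $(u,w')\mapsto(u,\omega w')$. The fiber over $c_i$ is thus special of type (III$_{k_i}$).

Let $X$ be the threefold of lemma~\ref{three}. By proposition~\ref{shape} and theorem~\ref{main},
\[X^{\an}\simeq\bigvee_i M(\ZZ/k_i,2)=M(A,2).\]
Blowing up a smooth center does not change the cohomology of the structure sheaf, so
\[H^*(X,\OO)=\bigl(H^*(E,\OO)\otimes H^*(W',\OO)\bigr)^G.\]
The rotations act trivially on $H^*(E,\OO)$. The surface $W'/\langle\rho\rangle$ has at most quotient singularities, and its function field is generated by $s$ and $y$. Its structure sheaf therefore has no higher cohomology. Hence $H^*(X,\OO)=H^*(E,\OO)^{\sigma}$. Since $\sigma$ acts by $-1$ on $H^1(E,\OO)$, this vanishes in positive degrees.
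\end{proof}

\subsection{Prescribed homology in all degrees}
We will use the following fact. Let $\Pi$ be a product of $r\geq1$ subgroups of $\mathrm D_N$, each containing a reflection, and let $\Pi^+$ be the subgroup preserving the orientation of $\TT^r$. Then $\TT^r/\Pi$ is a cube. The space $\TT^r/\Pi^+$ is the double of this cube along its boundary, so it is a sphere $S^r$.

\begin{lem}\label{blocks}
Let $M$ be $S^n$ or $M(\ZZ/k,n)$, where $n\geq2$ and $k\geq2$ divides $N$. There exist a finite group $G$, a homomorphism $G\to\mathrm D_N^r$ with $\TT^r/G$ contractible, and a $G$-pencil with a special fiber, whose graph $\Gamma$ satisfies
\[\Sigma\bigl((\TT^r\times\Gamma)/G\bigr)\simeq M.\]
\end{lem}
\begin{proof}
By proposition~\ref{exist}, it suffices to give a $G$-surface and a model at one of its points. We compute $Q=(\TT^r\times\Gamma)/G$ by lemma~\ref{cone}.

For $S^2$ and $M(\ZZ/k,2)$, use the models (I) and (III$_k$) from the proof of theorem~\ref{thA}.

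For $S^n$ with $n\geq3$, let $r=n-2$ and $G=\{\pm1\}^r=\langle\sigma\rangle^r$. Let $G$ act on $\PP^1\times\PP^1$ by $(u,w)\mapsto(u,\varepsilon w)$, where $\varepsilon$ is the product of the signs. Take $P=(0,0)$ and $g=u^2-w^2$. Then $H=G$ and $H'=\ker\varepsilon$. So $Q$ is the cone of a map from $S^r$ to a cube, and $\Sigma Q\simeq S^{r+2}$.

For $M(\ZZ/k,n)$ with $n\geq3$, let $r=n-1\geq2$. Let $G_0$ be the finite group of automorphisms of $\PP^1\times\PP^1$ generated by
\[(u,w)\mapsto(\zeta u,\zeta'w)\quad(\zeta^k=\zeta'^k=1),\qquad
(u,w)\mapsto(w,u),\qquad(u,w)\mapsto(1/u,1/w).\]
Each of its elements transforms $\eta=u/w$ into $\zeta\eta^{\pm1}$ with $\zeta^k=1$. This gives a surjection from $G_0$ onto the dihedral group $\mathrm D_k$ of order $2k$, which we identify with $\langle\rho^{N/k},\sigma\rangle\subset\mathrm D_N$. Let $\varepsilon:G_0\to\{\pm1\}$ be the character which is $-1$ on the elements exchanging the two rulings. Put
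\[G=\Bigl\{(\gamma,\alpha_2,\dots,\alpha_r)\in G_0\times\{\pm1\}^{r-1}:\ \prod\alpha_j=\varepsilon(\gamma)\Bigr\}.\]
It acts on $\PP^1\times\PP^1$ through $G_0$, and it maps to $\Pi=\mathrm D_k\times\{\pm1\}^{r-1}\subset\mathrm D_N^r$. This map is onto, because $(u,w)\mapsto(1/w,1/u)$ fixes $\eta$ and exchanges the rulings. So $\TT^r/G$ is a cube.

Take $P=(0,0)$ and $g=u^k+w^k$; after rescaling $w$, this is a model with $a=1$. The stabilizer of $P$ in $G_0$ is generated by the first two kinds of maps above. An element of this stabilizer maps to a reflection of $\mathrm D_k$ exactly when it exchanges the rulings. Hence the image of $H$ in $\Pi$ is $\Pi^+$.

The branches at $P$ correspond to the $k$ roots of $\eta^k=-1$. The group $\mathrm D_k$ permutes them transitively, and the stabilizer of one of them is generated by a reflection $\sigma'$. The image of $H'$ is therefore $(\langle\sigma'\rangle\times\{\pm1\}^{r-1})^+$, which has index $k$ in $\Pi^+$. Both groups act faithfully on $\TT^r$ and preserve its orientation. So $\TT^r/H'\to\TT^r/H$ is a map of degree $k$ between $r$-spheres. Thus $Q\simeq M(\ZZ/k,r)$ and $\Sigma Q\simeq M(\ZZ/k,n)$.
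\end{proof}

\begin{proof}[Proof of theorem~\ref{thC}]
Decompose the groups $A_i$ into cyclic groups. The required space becomes a wedge $M_1\vee\dots\vee M_m$ of spaces as in lemma~\ref{blocks}, for a suitable $N$. For each $j$, the lemma gives a homomorphism $G_j\to\mathrm D_N^{r_j}$ and a $G_j$-pencil $p_j$, with a special fiber over a point $c_j$ whose graph is $\Gamma_j$. Compose the $p_j$ with general automorphisms of $\PP^1$. The sets of critical values become disjoint, and the $c_j$ become distinct points of $\CC$. By proposition~\ref{shape}, applied before this change of coordinates, $\Gamma_j$ is a shape of $p_j$ at $c_j$.

Let $W$ be the fiber product of these pencils, let $G=\prod G_j$ and let $r=\sum r_j$. By lemma~\ref{prod}, $W$ is a $G$-pencil with shape $\Gamma_j$ at $c_j$. The space $\TT^r/G$ is contractible, and
\[Q_j=(\TT^{r_j}\times\Gamma_j)/G_j\times\prod_{i\neq j}\TT^{r_i}/G_i.\]
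Hence $Q_j$ is connected and $\Sigma Q_j\simeq M_j$.

By the construction of Godeaux and Serre \cite{Ser}, there is a smooth projective connected complex variety $Z$ on which $G$ acts freely. Then $X=(E^r\times W'\times Z)/G$ is smooth, and theorem~\ref{main} gives $X^{\an}\simeq M_1\vee\dots\vee M_m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arm} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.
\bibitem{Ber1} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.
\bibitem{Ber2} V.~G. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.
\bibitem{Bre} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
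\bibitem{BF} M.~Brown and T.~Foster, \emph{Rational connectivity and analytic contractibility}, arXiv:1406.7312.
\bibitem{Car} D.~Cartwright, \emph{Excluded homeomorphism types for dual complexes of surfaces}, arXiv:1506.04712.
\bibitem{dFKX} T.~de Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.
\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
\bibitem{KK} M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952.
\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem{Kol} J.~Koll\'ar, \emph{Simple normal crossing varieties with prescribed dual complex}, Algebraic Geometry \textbf{1} (2014), 57--68.
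\bibitem{Mor} D.~R. Morrison, \emph{Semistable degenerations of Enriques' and hyperelliptic surfaces}, Duke Math. J. \textbf{48} (1981), 197--249.
\bibitem{Nor} M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.
\bibitem{Ser} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'{\i}a algebraica, Mexico, 1958, 24--53.
\bibitem{Sou} L.~Soukhanov, \emph{A surface degeneration with non-collapsible contractible dual complex}, arXiv:2012.10995.
\bibitem{Ste} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.
\end{thebibliography}

\end{document}
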